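\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mains}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{On the simple Poisson and Jordan superalgebras of subquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a simple Poisson bracket on the Grassmann algebra of countable rank which makes it a two-generated Poisson superalgebra of linear growth. Its Kantor double is a finitely generated simple Jordan superalgebra of linear growth with no underlying curve. More generally, over any field of characteristic not two and for any real $\alpha\geq 1$, we obtain continuum many finitely generated simple Jordan superalgebras of growth $n^\alpha$, which admit no complete measurable invariant. In particular, Bergman's gap theorem fails for simple Poisson superalgebras and for simple Jordan superalgebras. Conversely, over an algebraically closed field of characteristic zero, we prove that a simple unital Jordan bracket of subquadratic growth is defined on a finite-dimensional Grassmann algebra, on a smooth affine supercurve or, like the new examples, on a local algebra of infinite odd rank.

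\bigskip

{\it 2020MSC}: 17C70, 17B63, 17A70, 16P90.
\end{abstract}

\maketitle

\section{Introduction}

Algebras of Poisson type are one of the main sources of simple Jordan superalgebras. A Poisson superalgebra is a unital associative supercommutative superalgebra $\cP=\cP_{\bar 0}\oplus\cP_{\bar 1}$ with a Lie superbracket such that
\begin{equation}\label{leibniz}
\{x,yz\}=\{x,y\}z+(-1)^{|x||y|}y\{x,z\}.
\end{equation}
Its Kantor double is the space $\fJ(\cP)=\cP\oplus\cP^s$, where $\cP^s$ is a copy of $\cP$ with the opposite parity, endowed with the multiplication
\begin{equation}\label{double}
x*y=xy,\qquad x^s*y=(-1)^{|x|}x*y^s=(xy)^s,\qquad x^s*y^s=(-1)^{|x|}\{x,y\}.
\end{equation}
It is a Jordan superalgebra \cite{kantor,km}. Any super skew-symmetric bracket whose double is Jordan is called a Jordan bracket. Fern\'andez Ouaridi \cite{fo} proved that the transposed Poisson algebras of \cite{tpa} are Jordan brackets, and asked whether the non-unital ones produce simple Jordan superalgebras. He showed that they do not, so that only the known brackets of vector type remain. In this paper, we look for new simple Kantor doubles among the smallest infinite-dimensional superalgebras.

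Size is measured by growth. If a superalgebra $\cA$ is generated by a finite set $V$ of homogeneous elements, let $\cA(n)$ be the span of the words of length at most $n$ in $V$, formed with all the operations of $\cA$, and let $\gamma_\cA(n)=\dim\cA(n)$. The Gelfand--Kirillov dimension of $\cA$ is $\limsup\log\gamma_\cA(n)/\log n$. Given a non-decreasing function $f$ with $f(2n)/f(n)$ bounded, we say that $\cA$ has growth $f$ if $\gamma_\cA/f$ lies between two positive constants. These notions do not depend on $V$.

In the classical varieties, little happens below quadratic growth. By Bergman's gap theorem \cite{kl}, no associative algebra has Gelfand--Kirillov dimension strictly between one and two. By the theorem of Small, Stafford and Warfield \cite{ssw}, the finitely generated ones of dimension one satisfy a polynomial identity. Mart\'inez and Zelmanov \cite{mz} proved the analogous results for Jordan algebras. Turning to superalgebras, Kac, Mart\'inez and Zelmanov \cite{kmz} classified the unital graded simple Jordan superalgebras of growth one in characteristic zero. The infinite-dimensional Kantor doubles in their list are built on functions of one even and finitely many odd variables. Without a grading, one may expect the line to be replaced by an arbitrary curve. For simple Lie algebras of linear growth in characteristic zero, this is a recent question of Mathieu \cite{mathieu}. For the present state of the general classification of simple Jordan superalgebras, see \cite{sz26}.

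We show that this expectation fails for Poisson and Jordan superalgebras, in every characteristic other than two. The basic example can be written down in full.

\begin{mains}
Let $\cP$ be the Grassmann algebra on odd generators $h_0,h_1,h_2,\ldots$ The relations
\begin{equation}\label{table}
\begin{aligned}
\{h_i,h_i\}&=1+2h_{i+1}h_{i+2},\\
\{h_i,h_j\}&=-h_i\cdots h_{j-1}\,h_{j+1} &&\text{if $j-i>0$ is odd},\\
\{h_i,h_j\}&=h_i\cdots h_{j-1}\,(1-h_jh_{j+1}+2h_{j+1}h_{j+2}) &&\text{if $j-i>0$ is even},
\end{aligned}
\end{equation}
make $\cP$ a simple Poisson superalgebra of linear growth, generated by $h_0$ and $h_1$. Its Kantor double is a simple Jordan superalgebra of linear growth, generated by three odd elements.
\end{mains}

This example is far from being isolated. The same construction fills Bergman's gap, and it shows that the graded classification of \cite{kmz} has no ungraded counterpart.

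\begin{mains}
Let $f$ be a positive non-decreasing function with $2f(n)\leq f(2n)\leq Cf(n)$ for a constant $C$, for instance $f(n)=n^\alpha$ with $\alpha\geq 1$. There are continuum many finitely generated simple Poisson superalgebras of growth $f$ whose Kantor doubles are pairwise non-isomorphic finitely generated simple Jordan superalgebras of growth $f$.
\end{mains}

In fact, these superalgebras belong to a family in which no measurable invariant determines the isomorphism class (Corollary \ref{noinv}). Our last result describes where the expected picture does hold. Let us say that the growth of $\cA$ is subquadratic if $\liminf\gamma_\cA(n)/n^2=0$. This is the case whenever the Gelfand--Kirillov dimension is less than two.

\begin{mains}
Let $\cA$ be a unital superalgebra with a Jordan bracket over an algebraically closed field $\F$ of characteristic zero. Suppose that $\fJ(\cA)$ is simple, finitely generated and of subquadratic growth. Then the associative superalgebra $\cA$ is of exactly one of the following types.
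\begin{enumerate}
\item A Grassmann algebra of finite rank.
\item The exterior algebra of a vector bundle on a smooth irreducible affine curve. In this case, the growth is linear.
\item An algebra $\F\oplus\fm$, where $\fm$ is a nil ideal and $\cA_{\bar 1}^{\,n}\neq 0$ for all $n$.
\end{enumerate}
\end{mains}

Thus, for simple Kantor doubles, both the gap and the curve are present outside the third type, and both are lost inside it. This theorem concerns Kantor doubles only, and Mathieu's question on Lie algebras is not addressed here.

The closest earlier work is that on fractal algebras, which began in \cite{pe06,sz08}. De Morais Costa and Petrogradsky \cite{mcp} showed that the derivations $v_i=\partial_i+x_ix_{i+1}v_{i+2}$ of a Grassmann algebra generate a Lie superalgebra of linear growth, whose associative hull has quadratic growth. Petrogradsky and Shestakov \cite{ps1} obtained Poisson and Jordan superalgebras from derivations of this kind by replacing $\partial_i$ with a new variable conjugate to $x_i$. They also proved that Jordan superalgebras can have any Gelfand--Kirillov dimension $\alpha\geq1$ \cite{ps2}. All these algebras are graded by the degree in the generators, so none of them is simple, and the Jordan superalgebras of prescribed dimension in \cite{ps2} are solvable up to an adjoined unit. We borrow the recursion of \cite{mcp}. The new step is to identify each variable with its own conjugate, which leads to the series
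$$h_i=\xi_i+\xi_i\xi_{i+1}h_{i+2},\qquad \{\xi_i,\xi_j\}=\delta_{ij}.$$
This destroys the grading and forces simplicity. It also halves the number of variables, and we will see that the growth then remains linear even though all the associative products are included.

\medskip

Unless otherwise stated, the base field $\F$ is arbitrary of characteristic not two. Every generating set is understood to contain the unit, which is not counted when we give the number of generators.

\section{On the simple Poisson superalgebras of Grassmann series}

Let $X=X_0\sqcup X_1\sqcup\cdots$ be a set of odd variables, where each $X_l$ is finite and contains a distinguished variable $\xi_l$. The elements of $X_l$ are the variables of level $l$. The reader may keep in mind the case $X_l=\{\xi_l\}$. Let $\Lambda$ be the Grassmann algebra on $X$, and let $\widehat\Lambda$ be the superalgebra of all formal, possibly infinite, linear combinations of its monomials. Denote by $\partial_x$ the left partial derivative with respect to $x\in X$. It is well known that $\Lambda$ is a Poisson superalgebra for the bracket
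\begin{equation}\label{bracket}
\{a,b\}=(-1)^{|a|+1}\sum_{x\in X}(\partial_xa)(\partial_xb).
\end{equation}
Note that $\{x,b\}=\partial_xb$ for $x\in X$. The sum (\ref{bracket}) makes no sense for arbitrary series, so we single out a class in which it is finite.

\begin{definition}
We denote by $\cT$ the set of all $a\in\widehat\Lambda$ such that, for every sufficiently large $i$, all but finitely many monomials of $a$ are divisible by $\xi_i$.
\end{definition}

Clearly, $\cT$ is a graded subspace containing $\Lambda$, and it is stable under the operators $\partial_x$ and under multiplication by $\Lambda$. The following observation will be used repeatedly.

\begin{lemma}\label{two}
Let $a,b\in\widehat\Lambda$. If every monomial of $a$ shares at least two variables with every monomial of $b$, then $ab=0$ and $(\partial_xa)(\partial_xb)=0$ for all $x\in X$.
\end{lemma}
\begin{proof}
After deleting $x$, any two such monomials still share a variable.
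\end{proof}

\begin{proposition}\label{T}
The space $\cT$ is a Poisson superalgebra for the bracket (\ref{bracket}). Every element of $\cT$ with zero constant term is nilpotent.
\end{proposition}
\begin{proof}
Given homogeneous $a,b,c\in\cT$, choose $i$ large enough for all three. Then $a=a'+a''$, where $a'\in\Lambda$ and $a''$ is divisible by $\xi_i\xi_{i+1}\xi_{i+2}$, and similarly for $b$ and $c$. By Lemma \ref{two}, only the finitely many variables occurring in $a'$ or $b'$ contribute to (\ref{bracket}), and
$$ab=a'b+a''b'\in\cT,\qquad \{a,b\}=\{a',b\}+\{a'',b'\}\in\cT.$$
The super skew-symmetry and the rule (\ref{leibniz}) are immediate from (\ref{bracket}).

Next, expand the Jacobi superidentity for $a,b,c$ by trilinearity. Every monomial of $\{b',c''\}$ contains at least two of $\xi_i,\xi_{i+1},\xi_{i+2}$. Hence, by Lemma \ref{two}, every double bracket with two or three doubly primed entries vanishes. If at most one entry is doubly primed, the other two act on it through finite sums of derivatives and multiplications. The identity can then be checked on each of its monomials, where it holds because $\Lambda$ is Poisson. The same expansion gives $\{a,\{a,a\}\}=0$ for odd $a$, as is required in characteristic three.

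Finally, if $a$ has zero constant term, then it belongs to the ideal of $\widehat\Lambda$ generated by $\xi_i$ and the variables of $a'$. This ideal is nilpotent.
\end{proof}

\begin{proposition}\label{simple}
Every Poisson subalgebra $\cP$ of $\cT$ containing $\Lambda$ is simple.
\end{proposition}
\begin{proof}
Let $a\neq0$ belong to an ideal of $\cP$, and let $x_1\cdots x_m$ be a monomial of $a$. The ideal contains
$$\{x_m,\ldots\{x_1,a\}\ldots\}=\partial_{x_m}\cdots\partial_{x_1}a.$$
By Proposition \ref{T}, this element is the sum of a non-zero scalar and a nilpotent element. Therefore, it is invertible in $\cP$.
\end{proof}

The superalgebra $\Lambda$ is locally finite-dimensional, so it is not finitely generated. However, two series are enough to produce all the variables $\xi_i$. For $i\geq0$, consider the elements of $\cT$
$$h_i=\xi_i+\xi_i\xi_{i+1}\xi_{i+2}+\xi_i\xi_{i+1}\xi_{i+2}\xi_{i+3}\xi_{i+4}+\cdots,\qquad q_i=\xi_ih_{i+1}.$$
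The first is odd, the second is even, and both are divisible by $\xi_i$. In particular, $h_iq_i=q_i^2=0$.

\begin{lemma}\label{rels}
For every $i\geq0$, we have the following relations.
\begin{enumerate}
\item $q_i=h_ih_{i+1}$ and $\xi_i=h_i(1-q_{i+1})=h_i-h_ih_{i+1}h_{i+2}$.
\item $\{h_i,h_i\}=1+2q_{i+1}$ and $\{h_i,q_i\}=h_{i+1}$.
\item $h_{i+2}=\frac12\{h_{i+1},\{h_i,h_i\}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition, $h_i=\xi_i(1+q_{i+1})$. Multiplying by $h_{i+1}$ and by $1-q_{i+1}$, we obtain (1). If $x\neq\xi_i$, then $\partial_xh_i$ and $\partial_xq_i$ are divisible by $\xi_i$. Hence, only $x=\xi_i$ contributes to the brackets in (2), and
$$\{h_i,h_i\}=(1+q_{i+1})^2=1+2q_{i+1},\qquad \{h_i,q_i\}=(1+q_{i+1})h_{i+1}=h_{i+1}.$$
The relation (3) follows from (2).
\end{proof}

\section{Simple Poisson superalgebras with a prescribed growth}

The series $h_0$ and $q_0$ are the model for all our generators.

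\begin{definition}
A staircase is a homogeneous series of the form
$$t=\sum_{l\geq0}\xi_0\xi_1\cdots\xi_{l-1}\,x_l,\qquad x_l\in X_l\cup\{0\}.$$
The elements $x_l$ are its steps, and its tails are the series $t^{(k)}=\sum_{l\geq k}\xi_k\cdots\xi_{l-1}x_l$. A finite family of staircases is complete if it contains $h_0$ and $q_0$, and every variable of $X$ is a step of one of its members.
\end{definition}

Observe that the non-zero steps of $h_0$ are the $\xi_l$ with $l$ even, and those of $q_0$ are the $\xi_l$ with $l$ odd. In the next two lemmas, $t_1,\ldots,t_m$ is a complete family, $\cP$ is the Poisson subalgebra of $\cT$ that it generates, and $\cP(n)$ refers to these generators. Note that $|X_l|\leq m$. Let $\Lambda_k$ be the Grassmann algebra on the variables of level less than $k$. We will compare $\cP(n)$ with $\Lambda_k$ for $n$ of the order of $2^k$.

\begin{lemma}\label{lower}
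For every $k\geq0$, we have $\Lambda_k\subset\cP(21m\,2^k)$.
\end{lemma}
\begin{proof}
We have $h_0\in\cP(1)$ and $h_1=\{h_0,q_0\}\in\cP(2)$. By Lemma \ref{rels}(3) and induction, $h_l\in\cP(2^l)$ for all $l$. Then $\xi_l\in\cP(7\cdot2^l)$, by Lemma \ref{rels}(1). Now, let $t$ be one of the generators, with steps $x_l$. From $t^{(l)}=x_l+\xi_lt^{(l+1)}$, we get
$$t^{(l+1)}=\{\xi_l,t^{(l)}\}-\partial_{\xi_l}x_l,\qquad x_l=t^{(l)}-\xi_lt^{(l+1)},$$
where $\partial_{\xi_l}x_l$ is a scalar. The first equation gives $t^{(l)}\in\cP(7\cdot2^l)$ by induction, and the second one gives $x_l\in\cP(21\cdot2^l)$. Hence, $X_l\subset\cP(21\cdot2^l)$. The claim follows, since a monomial has at most $m$ factors of each level.
\end{proof}

The opposite estimate is the key point. It says that short words cannot make two tails interact.

\begin{lemma}\label{upper}
For every $k\geq2$, we have $\cP(2^{k-2})\subset\Lambda_k+\sum_{j=1}^m\Lambda_k\,t_j^{(k)}$.
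\end{lemma}
\begin{proof}
Set $n=2^{k-2}$, $\Xi=\xi_0\cdots\xi_{k-1}$ and $z_j=t_j^{(k)}$. Then $t_j=a_j+\Xi z_j$, where $a_j\in\Lambda_k$ is a sum of monomials $\xi_0\cdots\xi_{l-1}x$ with $x\in X_l$ and $l<k$. Since $z_j$ involves no variable of $\Lambda_k$, we have
\begin{equation}\label{inert}
\{b,cz_j\}=\{b,c\}z_j\qquad\text{for }b,c\in\Lambda_k.
\end{equation}

Give the variable $\xi_i$ the weight $2^i$ and every other variable the weight zero. The weight of a monomial is the sum of the weights of its factors. Let $W_r$ be the span of the monomials of $\Lambda_k$ of weight at least $2^k-r$. These spaces form an increasing chain of associative ideals of $\Lambda_k$, and $\Xi\in W_1$. We claim that
\begin{equation}\label{slow}
\{a_j,W_r\}\subset W_{r+1}.
\end{equation}
Indeed, $\{a_j,\cdot\}$ is a sum of operators $\pm(\partial_y\mu)\partial_y$, where $\mu=\xi_0\cdots\xi_{l-1}x$ and $y$ is a factor of $\mu$. If $y=x$, then $\partial_y\mu$ has weight $2^l-1$, while $y$ has weight at most $2^l$. If $y=\xi_i$ with $i<l$, then $\partial_y\mu$ has weight at least $2^l-1-2^i\geq2^i-1$. In both cases, the operator lowers the weight by at most one, which proves (\ref{slow}).

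Put $\cN_r=\sum_jW_rz_j$. A monomial of $\Lambda_k$ that omits $\xi_{k-2}$ or $\xi_{k-1}$ has weight at most $2^k-1-n$. Thus, every element of $\cN_n$ is divisible by $\xi_{k-2}\xi_{k-1}$, and Lemma \ref{two} gives
\begin{equation}\label{zero}
\cN_n\cN_n=\{\cN_n,\cN_n\}=0.
\end{equation}

Consider a Lie monomial $u=\{t_{j_1},\{t_{j_2},\ldots,t_{j_r}\}\ldots\}$ of length $r\leq n$, and let $a\in\Lambda_k$ be the same monomial in $a_{j_1},\ldots,a_{j_r}$. Let us prove that $u-a\in\cN_r$, by induction on $r$. This is clear for $r=1$. If it holds for some $r<n$, write
$$\{t_j,u\}-\{a_j,a\}=\{a_j,u-a\}+\{\Xi z_j,a\}+\{\Xi z_j,u-a\}.$$
The first term belongs to $\cN_{r+1}$, by (\ref{inert}) and (\ref{slow}). The third one is zero, by (\ref{zero}). The second one is $\pm\{a,\Xi\}z_j$. By the Jacobi superidentity, $\{a,\cdot\}$ is a linear combination of compositions of $r$ operators $\{a_i,\cdot\}$, so $\{a,\Xi\}\in W_{r+1}$ by (\ref{slow}). This completes the induction.

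Finally, $\Lambda_k+\cN_n$ is an associative subalgebra, by (\ref{zero}), and it contains all the Lie monomials of length at most $n$. By the Leibniz rule, $\cP(n)$ is spanned by products of such monomials. Hence, $\cP(n)\subset\Lambda_k+\cN_n$.
\end{proof}

Combining these lemmas with Proposition \ref{simple}, we obtain the next result.

\begin{theorem}\label{growth}
The Poisson superalgebra $\cP$ generated by a complete family of $m$ staircases is simple. If $d_k=|X_0|+\cdots+|X_{k-1}|$, then for $k\geq2$ we have
$$\gamma_\cP(2^{k-2})\leq(m+1)\,2^{d_k},\qquad \gamma_\cP(21m\,2^k)\geq2^{d_k}.$$
\end{theorem}

The smallest complete family gives the example of the introduction.

\begin{corollary}\label{basic}
The relations (\ref{table}) define a simple Poisson bracket on the Grassmann algebra on $h_0,h_1,\ldots$ The resulting Poisson superalgebra is generated by $h_0,h_1$ and has linear growth.
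\end{corollary}
\begin{proof}
Take $X_l=\{\xi_l\}$ and the family $h_0,q_0$. Then $d_k=k$, so $\cP$ is simple and has linear growth. Since $q_0=h_0h_1$, it is generated by $h_0,h_1$.

The tails $h_0^{(k)},q_0^{(k)}$ are $h_k,q_k$ in some order. By Lemma \ref{upper} and Lemma \ref{rels}(1), the odd elements $h_i$ generate $\cP$ as an associative algebra. The products $h_{i_1}\cdots h_{i_r}$ with $i_1<\cdots<i_r$ are linearly independent, because their terms of lowest degree are the monomials $\xi_{i_1}\cdots\xi_{i_r}$. So $\cP$ is the Grassmann algebra on the $h_i$.

It remains to compute $\{h_i,h_j\}$ for $i<j$. We have $h_i=a+\xi_i\cdots\xi_{j-1}z$, where $a\in\Lambda_j$, and $z$ is $h_j$ or $q_j$ according as $j-i$ is even or odd. By Lemma \ref{rels}(1) and $h_lq_l=0$, we also have $\xi_i\cdots\xi_{j-1}=h_i\cdots h_{j-1}(1-q_j)$. Therefore,
$$\{h_i,h_j\}=\{h_j,h_i\}=(-1)^{j-i}h_i\cdots h_{j-1}(1-q_j)\{h_j,z\}.$$
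Now (\ref{table}) follows from Lemma \ref{rels}(2), since $q_jh_{j+1}=q_jq_{j+1}=0$.
\end{proof}

Faster growth is obtained by enlarging the levels.

\begin{corollary}\label{anyf}
Let $f$ be a positive non-decreasing function with $2f(n)\leq f(2n)\leq Cf(n)$ for all $n$. The set $X$ can be chosen so that complete families exist and each of them generates a simple Poisson superalgebra of growth $f$.
\end{corollary}
\begin{proof}
Let $d_k=\lfloor\log_2(f(2^k)/f(1))\rfloor$ and $c=\lceil\log_2C\rceil$. Then $d_0=0$ and $1\leq d_{l+1}-d_l\leq c$. Choose $X_l$ with $d_{l+1}-d_l$ elements, numbered so that $\xi_l$ is the first one. For $1\leq j\leq c$ and $\varepsilon\in\{0,1\}$, take the staircase whose step $x_l$ is the $j$-th variable of $X_l$ if this variable exists and $l\equiv\varepsilon\pmod2$, and is zero otherwise. These staircases form a complete family. Since $2^{d_k}\leq f(2^k)/f(1)<2^{d_k+1}$ and $f(2n)\leq Cf(n)$, the claim on the growth follows from Theorem \ref{growth}.
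\end{proof}

\section{The Kantor double and the isomorphism problem}

We now transfer these results to Jordan superalgebras. The first lemma does not use any identity of the bracket.

\begin{lemma}\label{transfer}
Let $\cA$ be a unital associative supercommutative superalgebra with a super skew-symmetric bracket. Then $\fJ(\cA)$ is finitely generated if and only if $\cA$ is. If $V$ generates $\cA$, then $V\cup\{1^s\}$ generates $\fJ(\cA)$, and
$$\gamma_\cA(n)\leq\gamma_{\fJ(\cA)}(3n),\qquad \gamma_{\fJ(\cA)}(n)\leq2\gamma_\cA(n).$$
\end{lemma}
\begin{proof}
By (\ref{double}), we have
\begin{equation}\label{translate}
xy=x*y,\qquad x^s=1^s*x,\qquad \{x,y\}=(-1)^{|x|}(1^s*x)*(1^s*y).
\end{equation}
So a word of length $n$ in $\cA$ is, up to sign, a word of length at most $3n$ in $\fJ(\cA)$. On the other hand, $\fJ(\cA)(n)\subset\cA(n)\oplus\cA(n)^s$. Lastly, if finitely many elements $a_i+b_i^s$ generate $\fJ(\cA)$, then the homogeneous components of the $a_i$ and $b_i$ generate $\cA$.
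\end{proof}

The next lemma is a case of the simplicity criterion of Kantor \cite{kantor}. We include the short argument.

\begin{lemma}\label{jsimple}
If $\cP$ is a Poisson subalgebra of $\cT$ containing $\Lambda$, then $\fJ(\cP)$ is simple.
\end{lemma}
\begin{proof}
Let $\cI$ be a non-zero ideal of $\fJ(\cP)$ and let $Q=\{b\in\cP:b^s\in\cI\}$. Since $1^s*(a+b^s)=a^s$, we have $Q\neq0$. The relations $b^s*y=(by)^s$ and $1^s*(y^s*b^s)=(-1)^{|y|}\{y,b\}^s$ show that $Q$ is an ideal of $\cP$. By Proposition \ref{simple}, $Q=\cP$. Hence, $\cI$ contains $\xi_0^s*\xi_0^s=-1$.
\end{proof}

Together with Corollary \ref{basic}, these lemmas prove the first theorem of the introduction. The three odd generators are $h_0$, $h_1$ and $1^s$.

\medskip

For the second theorem, fix a function $f$, a set $X$ and a complete family as in Corollary \ref{anyf}. Given a sequence $\omega=(\omega_0,\omega_1,\ldots)$ in $\Omega=\{0,1\}^{\mathbb{N}}$, add to the family the staircase
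$$u_\omega=\sum_{k\geq0}\omega_k\,\xi_0\xi_1\cdots\xi_{2k}.$$
Denote by $\cP_\omega$ the Poisson superalgebra generated by the enlarged family, and set $\fJ_\omega=\fJ(\cP_\omega)$.

\begin{theorem}\label{family}
For every $\omega\in\Omega$, the Poisson superalgebra $\cP_\omega$ and the Jordan superalgebra $\fJ_\omega$ are simple, finitely generated and of growth $f$. Moreover, the following hold.
\begin{enumerate}
\item If $\omega$ and $\omega'$ differ in finitely many terms, then $\fJ_\omega=\fJ_{\omega'}$.
\item For each $\omega$, there are only countably many $\omega'$ such that $\fJ_{\omega'}\cong\fJ_\omega$.
\end{enumerate}
In particular, the family contains continuum many isomorphism classes.
\end{theorem}
\begin{proof}
The first claim follows from Corollary \ref{anyf} and Lemmas \ref{transfer} and \ref{jsimple}. In the situation of (1), the difference $u_\omega-u_{\omega'}$ lies in $\Lambda$, which is contained in both $\cP_\omega$ and $\cP_{\omega'}$. So $\cP_\omega=\cP_{\omega'}$.

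To prove (2), observe that $\partial_{\xi_{2k}}\cdots\partial_{\xi_0}u_\omega-\omega_k$ is divisible by $\xi_{2k+1}$. Hence,
$$\bigl\{\xi_{2k+1},\;\xi_{2k+1}\{\xi_{2k},\ldots\{\xi_0,u_\omega\}\ldots\}\bigr\}=\omega_k\cdot1.$$
Let $\F_0$ be the prime field. By Lemma \ref{rels} and (\ref{translate}), there are non-associative polynomials $w_k$ over $\F_0$, independent of $\omega$, such that $w_k(h_0,q_0,u_\omega,1^s)=\omega_k\cdot1$ in $\fJ_\omega$. Consequently, if $\fJ_{\omega'}\cong\fJ_\omega$, then the system
\begin{equation}\label{system}
w_k(y_1,y_2,y_3,y_4)=\omega'_k\cdot1,\qquad k\geq0,
\end{equation}
has a solution in $\fJ_\omega$. We have $\fJ_\omega=\F\otimes_{\F_0}\fJ^0_\omega$, where $\fJ^0_\omega$ is obtained by the same construction over $\F_0$. The solution lies in $S\otimes\fJ^0_\omega$ for a finitely generated $\F_0$-subalgebra $S$ of $\F$. Applying a homomorphism from $S$ to the algebraic closure $\overline{\F}_0$, we get a solution of (\ref{system}) in $\overline{\F}_0\otimes\fJ^0_\omega$. This set is countable, and a solution determines $\omega'$.
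\end{proof}

A continuum of isomorphism classes could still be described by parameters, as happens for curves. This is not the case here.

\begin{corollary}\label{noinv}
There is no Borel map $\varphi:\Omega\to\mathbb{R}^{\mathbb{N}}$ such that $\fJ_\omega\cong\fJ_{\omega'}$ if and only if $\varphi(\omega)=\varphi(\omega')$.
\end{corollary}
\begin{proof}
Endow $\Omega$ with the product of the uniform measures. By Theorem \ref{family}(1) and Kolmogorov's zero-one law, such a map would be constant on a set of measure one. By Theorem \ref{family}(2), its fibres would be countable, and hence of measure zero.
\end{proof}

\section{On the simple Jordan brackets of subquadratic growth}

In this section, $\F$ is algebraically closed of characteristic zero. A contact superalgebra is a unital associative supercommutative superalgebra $\cA$ with a Lie superbracket such that
\begin{equation}\label{contact}
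\{a,bc\}=\{a,b\}c+(-1)^{|a||b|}b\{a,c\}-\{a,1\}bc.
\end{equation}
By \cite{ck}, the Jordan brackets on a unital superalgebra are precisely the brackets
$$\langle a,b\rangle=\{a,b\}-\tfrac12\bigl(\{a,1\}b-a\{b,1\}\bigr),$$
where $\{\cdot,\cdot\}$ is a contact bracket. Since $\langle a,1\rangle=\frac12\{a,1\}$, each of the two brackets is expressed through the other at the cost of one more letter. So they have the same ideals and generating sets, and their growth functions agree up to a linear change of the argument. Moreover, an ideal $\cI$ of $\cA$ gives the ideal $\cI\oplus\cI^s$ of the double. In view of Lemma \ref{transfer}, it suffices to prove the third theorem of the introduction for finitely generated simple contact superalgebras of subquadratic growth.

Let $\cA$ be a simple contact superalgebra. By (\ref{contact}), the maps $D_a(b)=\{a,b\}-\{a,1\}b$ are superderivations of the associative product. Denote by $\fD$ the Lie superalgebra that they generate. Simplicity means that $\cA$ has no $\fD$-invariant graded associative ideal other than $0$ and $\cA$. From now on, the word ideal refers to the associative product. Let $\cI$ be the ideal generated by $\cA_{\bar1}$. It is $\fD_{\bar0}$-invariant and it is contained in every prime ideal.

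\begin{definition}
Let $\fm$ be a maximal ideal with $\cA/\fm=\F$, and let $\fD_\fm$ be the subalgebra of the elements of $\fD$ that preserve $\fm$. The odd rank of $\cA$ at $\fm$ is the codimension of $(\fD_\fm)_{\bar1}$ in $\fD_{\bar1}$.
\end{definition}

The next lemma adapts the usual Poincar\'e--Birkhoff--Witt argument for transitive Lie algebras of derivations.

\begin{lemma}\label{odd}
Suppose that $\cA/\fm=\F$ for every maximal ideal $\fm$. The odd rank at a given maximal ideal is finite if and only if $\cI$ is nilpotent. In that case, it has the same value $s$ at all the maximal ideals, and the following hold.
\begin{enumerate}
\item The ring $R=\cA/\cI$ has no $\fD_{\bar0}$-invariant ideals other than $0$ and $R$.
\item The $R$-module $E=\cI/\cI^2$ is finitely generated and projective of rank $s$, and the natural map $\bigwedge_RE\to\bigoplus_{n\geq0}\cI^n/\cI^{n+1}$ is an isomorphism.
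\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\fm$, and let $Y_1,\ldots,Y_r\in\fD_{\bar1}$ be linearly independent modulo $\fD_\fm$. The functionals $a\mapsto Y_i(a)+\fm$ on $\cA_{\bar1}$ are linearly independent, so there are odd $\theta_1,\ldots,\theta_r$ with $Y_i(\theta_j)\equiv\delta_{ij}\pmod\fm$. The even element $d=\det(Y_i(\theta_j))$ is not in $\fm$. In the localization $\cA_d$, suitable linear combinations $\partial_i$ of the $Y_j$ satisfy $\partial_i(\theta_j)=\delta_{ij}$. For $S=\{i_1<\cdots<i_n\}$, write $\theta_S=\theta_{i_1}\cdots\theta_{i_n}$ and $\partial_S=\partial_{i_n}\cdots\partial_{i_1}$. If $|S|=|S'|$ and $a\in\cA_d$, the Leibniz rule gives
\begin{equation}\label{dual}
\partial_S(\theta_{S'}a)\equiv\delta_{S,S'}\,a\pmod{(\theta_1,\ldots,\theta_r)}.
\end{equation}
In particular, $\theta_1\cdots\theta_r\neq0$ and $\cI^r\neq0$. So the odd rank is finite if $\cI$ is nilpotent.

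Now, suppose that the odd rank $s$ at $\fm$ is finite, and take $r=s$. Let $\cJ$ be a $\fD_{\bar0}$-invariant ideal with $\cI\subset\cJ\subset\fm$. We claim that
\begin{equation}\label{kill}
\cJ\cI^s=0.
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem, the associative algebra of operators generated by $\fD$ is spanned by the products $u\,Y_{i_1}\cdots Y_{i_n}v$ with $n\leq s$, where $u$ is a product of elements of $\fD_\fm$ and $v$ is a product of elements of $\fD_{\bar0}$. The operator $v$ preserves $\cJ\cI^s$. For $j\geq1$, each $Y_i$ maps $\cJ\cI^j$ into $\cI^j+\cJ\cI^{j-1}=\cJ\cI^{j-1}$. The operator $u$ preserves $\fm$. Hence, the $\fD$-invariant ideal generated by $\cJ\cI^s$ is contained in $\fm$, and (\ref{kill}) follows from simplicity.

Taking $\cJ=\cI$, we get $\cI^{s+1}=0$. Thus, $\cI$ is nilpotent and $s$ is the largest integer with $\cI^s\neq0$, which does not depend on $\fm$.

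Let $\cJ\supset\cI$ be any proper $\fD_{\bar0}$-invariant ideal. It lies in some maximal ideal, so it satisfies (\ref{kill}). Choose $\theta_1,\ldots,\theta_s$ and $d$ at an arbitrary maximal ideal. For $a\in\cJ$, we have $\theta_1\cdots\theta_sa=0$, and (\ref{dual}) shows that $a\in(\theta_1,\ldots,\theta_s)$ in $\cA_d$. Therefore,
$$\cJ\cA_d=\cI\cA_d=(\theta_1,\ldots,\theta_s).$$
The elements $d$ obtained in this way generate the unit ideal, so $\cJ=\cI$. This proves (1). Moreover, the $\theta_S$ with $|S|=n$ span $(\cI^n/\cI^{n+1})_d$ over $R_d$. They are linearly independent by (\ref{dual}), because $\partial_S$ maps $\cI^{n+1}\cA_d$ into $\cI\cA_d$. This proves (2).
\end{proof}

The growth enters only through the following lemma, which is modelled on the classical estimates for associative algebras with a transcendental central element (see \cite{kl}).

\begin{lemma}\label{curve}
Suppose that $\cA$ is finitely generated of subquadratic growth, and that $t\in\cA_{\bar0}$ is transcendental over $\F$. Then $\cI$ is nilpotent and, for every minimal prime ideal $\fp$, the domain $\cA/\fp$ is a finitely generated $\F$-algebra of Krull dimension one.
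\end{lemma}
\begin{proof}
If $g(t)a=0$ with $0\neq g\in\F[t]$, then $g(t)^2Y(a)=0$ for all $Y\in\fD$. So the $\F[t]$-torsion of $\cA$ is a proper $\fD$-invariant graded ideal, and it vanishes. Hence, $\cA$ embeds in $\widetilde\cA=\F(t)\otimes_{\F[t]}\cA$, and the superderivations extend to $\widetilde\cA$.

Choose a generating set $V$ containing $1$ and $t$. By (\ref{contact}), $\cA$ is spanned by products of Lie monomials in $V$. Since $\{v,b\}=D_v(b)-D_1(v)b$, we obtain the following property.
\begin{equation}\label{gen}
\text{An associative subalgebra of $\widetilde\cA$ containing $V$ and invariant under $D_v$, $v\in V$, contains $\cA$.}
\end{equation}

Let $M_n=\F(t)\cA(n)$ for $n\geq1$. For $v\in V$, we have $vM_n\subset M_{n+1}$ and $D_v(M_n)\subset M_{n+3}$. Suppose that $M_n\neq M_{n+3}$ for all $n$. Then $\cA(n)$ contains at least $n/3$ elements which are linearly independent over $\F(t)$. Multiplying them by $t,\ldots,t^n$, we get $\gamma_\cA(2n)\geq n^2/3$ for all $n$, a contradiction. So $M_n=M_{n+3}$ for some $n$. The subalgebra $\{a\in\widetilde\cA:aM_n\subset M_n\}$ then satisfies the hypothesis of (\ref{gen}). As $1\in M_n$, we conclude that $\widetilde\cA=M_n$ is finite-dimensional over $\F(t)$. In particular, $\cI$ is nilpotent.

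Take a homogeneous basis $e_i$ of $\widetilde\cA$ over $\F(t)$. Let $g\in\F[t]$ be a common denominator of the coordinates of the elements $v$, $e_ie_j$, $D_v(e_i)$ and $D_v(t)$, for $v\in V$. By (\ref{gen}), $\cA$ is contained in the ring $\sum_i\F[t,g^{-1}]e_i$. So its even elements are integral over $\F[t,g^{-1}]$.

Let $\fp$ be a minimal prime ideal. Its even elements are zero divisors, so $\fp\cap\F[t]=0$, and the field of fractions $K$ of $\cA/\fp$ is a finite extension of $\F(t)$. By the previous paragraph, all but finitely many valuation rings of $K$ over $\F$ contain $\cA/\fp$. Hence, the integral closure of $\cA/\fp$ in $K$ is the coordinate ring of a smooth affine curve. By the Artin--Tate lemma, $\cA/\fp$ is finitely generated.
\end{proof}

We can now prove the third theorem of the introduction.

\begin{theorem}\label{tri}
Let $\cA$ be a finitely generated simple contact superalgebra of subquadratic growth. Then exactly one of the following holds.
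\begin{enumerate}
\item $\cA$ is a Grassmann algebra of finite rank.
\item $\cA\cong\bigwedge_RE$ as an associative superalgebra, where $R$ is the coordinate ring of a smooth irreducible affine curve and $E$ is a finitely generated projective $R$-module. In this case, $\cA$ has linear growth.
\item $\cA=\F\oplus\fm$, where $\fm$ is a nil ideal and $\cI$ is not nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
The three cases are mutually exclusive. Recall that a commutative ring of characteristic zero with no non-trivial ideals invariant under a family of derivations is a domain \cite{posner}, and that it is regular if it is also finitely generated over $\F$ \cite{seidenberg}.

Suppose first that every even element is algebraic over $\F$. Superderivations annihilate idempotents, so $0$ and $1$ are the only idempotents of $\cA$. Thus, every even element is the sum of a scalar and a nilpotent element, and $\cA=\F\oplus\fm$ with $\fm$ nil. If $\cI$ is not nilpotent, we are in case (3). Otherwise, Lemma \ref{odd}(1) shows that $R=\cA/\cI$ is a domain, so $R=\F$. By Lemma \ref{odd}(2), we are in case (1).

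Suppose now that there is a transcendental even element. By Lemma \ref{curve} and the Nullstellensatz, $\cI$ is nilpotent and $\cA/\fm=\F$ for every maximal ideal $\fm$. Lemma \ref{odd}(1) shows that $R$ is a domain, so $\cI$ is the only minimal prime ideal. By Lemma \ref{curve} again, $R$ is finitely generated of dimension one, and therefore it is smooth. Since $R$ is smooth and $\cI$ is nilpotent, the projection $\cA_{\bar0}\to R$ has an algebra section. Since $E=\cI/\cI^2$ is projective, the projection $\cA_{\bar1}\to E$ has an $R$-linear section. They induce a homomorphism $\bigwedge_RE\to\cA$, which is bijective by Lemma \ref{odd}(2).

It remains to find the growth in this case. Let $U$ be a finite-dimensional graded subspace which contains the chosen generators and generates $\cA$ as an associative algebra. If $\{U,U\}\subset U^c$, then $\{U^i,U^j\}\subset U^{i+j+c}$ by (\ref{contact}). Hence, $\cA(n)\subset U^{(c+1)n}$. Since $\cA$ is a finite module over the one-dimensional algebra $R$, the dimension of this space is $O(n)$. The powers of a transcendental element give the lower bound.
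\end{proof}

By Theorem \ref{family}, the third case contains continuum many superalgebras of each growth $n^\alpha$ with $1\leq\alpha<2$. It turns out that Poisson and transposed Poisson brackets lie on opposite sides of this division. Recall that a unital transposed Poisson algebra has the bracket $\{a,b\}=D(a)b-aD(b)$ for a derivation $D$, and that a transposed Poisson algebra with a simple Kantor double is unital \cite{fo}.

\begin{corollary}
Let $\cA$ be as in Theorem \ref{tri}, and suppose that it is infinite-dimensional.
\begin{enumerate}
\item If $\{a,b\}=D(a)b-aD(b)$ for an even derivation $D$, then $\cA$ is the coordinate ring of a smooth affine curve and $D$ is a vector field without zeros.
\item If $\cA$ is a Poisson superalgebra, then it is of the third type.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, $\fD=\cA D$. Its odd elements map $\cA$ into $\cI$, so the odd rank is zero. By Lemma \ref{odd}, $\cI=0$. Hence, $\cA$ is of the second type with $E=0$. A zero of $D$ would give an invariant maximal ideal.

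In the second case, $\fD$ consists of the maps $\{a,\cdot\}$, and $R=\cA_{\bar0}/\cA_{\bar1}^2$ is a Poisson algebra. If $R$ were the coordinate ring of a smooth curve, its bracket would vanish. Then $\fD_{\bar0}$ would act trivially on $R$, contradicting Lemma \ref{odd}(1).
\end{proof}

We end by explaining why the construction has no associative counterpart.

\begin{remark}
The natural quantization of $\Lambda$ is the Clifford algebra on $X$. One could try to generate a simple associative algebra of linear growth with the same series $h_0$ and $h_1$, which is impossible by \cite{ssw}. What fails is Lemma \ref{two}. In the Clifford algebra, the square of each monomial $\xi_0\cdots\xi_{2k}$ is a non-zero scalar, so the constant term of $h_0^2$ is an infinite sum. A Poisson bracket removes only one common variable from two monomials, whereas a Clifford product removes all of them.
\end{remark}

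\end{document}
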